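\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{predl}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\pf}{\noindent\emph{Proof}. }
\newcommand{\p}{\partial}
\newcommand{\e}{{\bf e}}
\newcommand{\vth}{\vartheta}
\newcommand{\bph}{\boldsymbol\varphi}
\newcommand{\mC}{\mathbb C}
\newcommand{\mR}{\mathbb R}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mH}{\mathbb H}
\newcommand{\cB}{\mathcal B}

\begin{document}

\begin{center}
{\Large\bf The Painlev\'e Property in Painlev\'e Field Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the Cauchy problem for the $1+1$ Painlev\'e field theory of Aminov, Arthamonov, Levin, Olshanetsky and Zotov, and decide when it has the Painlev\'e property. The equations depend on a point $\bar k=a+b\tau$ of an elliptic curve and contain small denominators. For real $(a,b)$, all real-analytic data have local solutions exactly when these denominators decay subexponentially. No Brjuno condition is needed, and the solutions preserve the monodromy. The Painlev\'e property holds if and only if $a$ and $b$ are rational. In all other cases there are trigonometric polynomial data with no local solution, or with a solution that is not meromorphic in time. The results hold for every rank, for any number of marked points, and for the field analogue of Painlev\'e VI. We also construct elliptic hypergeometric solutions of the one-point equation that have movable natural boundaries.
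\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The subject of this paper is the $1+1$ field analogue of the Painlev\'e VI equation proposed in \cite{AALOZ}. It is a nonlocal evolution equation whose time is the modulus $\tau$ of an elliptic curve. The central result of \cite{AALOZ} (Proposition 4.1, and Section 4.5 for four marked points) is a Lax representation. That representation is an identity between Fourier coefficients. It does not tell whether solutions exist or what their singularities are. We treat both questions for all values of the parameters.

\subsection{Non-autonomous elliptic tops and their field analogues}

The Painlev\'e VI equation can be written as a non-autonomous gyrostat \cite{LOZ2}, which is a reduction of the elliptic Schlesinger system \cite{Ta,KMS,CLOZ}. In the field version the spin variables are loops in ${\rm sl}(N,\mC)$, $N\ge2$.

Let $\mH$ be the upper half-plane, $\e(x)=e^{2\pi\imath x}$ and $z=\e(x)$. With the clock and shift matrices $Q,\Lambda$ of Appendix A, put $T^\alpha=Q^{\alpha_1}\Lambda^{\alpha_2}$. A field is a sum $S=\sum S_\nu z^nT^\alpha$ over $\nu=(n,\alpha)$, where $n\in\mZ$ and $\alpha\in\mZ^2$ runs over the nonzero classes modulo $N$. The equations depend on $\theta=(a,b)\in\mC^2$. We write
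$$
\xi_\nu=n\theta-\alpha/N,\qquad \xi_\tau=\xi_1+\tau\xi_2\ \ (\xi\in\mC^2),\qquad \bar k=a+b\tau .
$$
Let ${\bf J}$, $\bph(w)$ and ${\bf f}(w)$ be the operators that multiply $S_\nu$ by $E_2(\xi_\tau)$, $\varphi_\xi(w)$ and $f_\xi(w)$ at $\xi=\xi_\nu$ (see Appendix A). Up to a constant rescaling of $S$, the equation of \cite[Proposition 4.1]{AALOZ} is
\begin{equation}\label{top}
\boxed{\ 2\pi\imath\,\p_\tau S=[{\bf J}S,S]\ }
\end{equation}
In the notation of that paper $b=k/\kappa$, and $a$ is a constant of integration.

More generally, take marked points $w_j=p_j+\tau q_j$, $j=1,\dots,r$, where the real vectors $(p_j,q_j)$ are distinct modulo $\mZ^2$ and $w_1=0$. The system is
\begin{equation}\label{sys}
\begin{gathered}
\p_\tau S_j=[S_j,F_j],\\
F_j=-\frac{{\bf J}S_j}{2\pi\imath}+\sum_{i\ne j}\Bigl(\frac{{\bf f}(w_j-w_i)}{2\pi\imath}+(q_j-q_i)\bph(w_j-w_i)\Bigr)S_i .
\end{gathered}
\end{equation}
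The Painlev\'e VI field theory PVI$^{FT}$ of \cite[Section 4.5]{AALOZ} is, up to constant translations of the fields, the following case. One takes $N=2$ and the four half-periods as marked points, and imposes on the Lax operator (\ref{LM}) the constraint
\begin{equation}\label{con}
L(-w,-x)=-L(w,x).
\end{equation}
If $S_j=0$ for $j>1$, then (\ref{sys}) is (\ref{top}) and (\ref{con}) says that $S_1$ is even in $x$.

Throughout we assume that $\xi_\nu\notin\mZ^2$ for all modes of $S$, since otherwise ${\bf J}$ is undefined. This is automatic for $\theta\notin\mQ^2$. For $\theta\in\mQ^2$ it says that the order of $\theta$ modulo $\mZ^2$ is coprime to $N$.

\subsection{Linear problems and the Painlev\'e property}

For the classical Schlesinger system, the linear problem implies that the solutions are meromorphic away from the fixed singularities \cite{Ma,Mi}. The same requirement is used as a test for partial differential equations \cite{WTC}. In a footnote to their Introduction, the authors of \cite{AALOZ} leave open how their construction relates to that approach.

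The field theory was later reviewed in \cite{LOZ3}. Matrix versions of Painlev\'e equations were studied in \cite{LOZ4,BCR}, and a Schlesinger system with a curve of singular points in \cite{De}. We know of no earlier existence theorem for (\ref{top}) with irrational $\theta$. The difficulty is that $E_2$ has a double pole at the origin, and the points $\xi_\nu$ accumulate there modulo $\mZ^2$. So ${\bf J}$ is unbounded, and its symbol can grow faster than any power of $n$.

\subsection{Small denominators and the main result}

For real $\xi$ let $|\xi|=\max(|\xi_1|,|\xi_2|)$, and let $\|\xi\|$ be the distance from $\xi$ to $\mZ^2$. For real $\theta$ put
$$
\delta_n=\min_{\alpha\in\mZ^2\setminus N\mZ^2}|n\theta-\alpha/N|,\qquad
\beta=\limsup_{n\to\infty}\frac1n\log\frac1{\delta_n}\in[0,\infty].
$$
One has $\beta=0$ for rational $\theta$ and for almost every $\theta$.

Let $A_h=\{e^{-h}<|z|<e^h\}$. Initial data are given at a time $\tau_0\in\mH$ at which all the multipliers are finite; for real $\theta$ this is any time. A \emph{local solution} is one for which the $S_j$ and $F_j$ are holomorphic on $A_h\times U$, for some $h>0$ and some disc $U$ centred at $\tau_0$. It is unique, because (\ref{sys}) determines its Taylor coefficients at $\tau_0$ recursively.

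We say that the equation has the \emph{Painlev\'e property} if all trigonometric polynomial data have local solutions which, for each real $x$, continue meromorphically in $\tau$ to $\mH$.

\begin{theo}\label{main}
The following statements hold for the system (\ref{sys}) with any $N$ and $r$, and for {\rm PVI}$^{FT}$.
\begin{itemize}
\item[\rm(a)] Let $\theta\in\mR^2$ and $0<h'<h-2\beta$. All data holomorphic in $A_h$ have a local solution on $A_{h'}\times U$, and this solution preserves the monodromy. The number $2\beta$ cannot be lowered. All real-analytic data have local solutions if and only if $\beta=0$.
\item[\rm(b)] If $\theta\in\mQ^2$, every such solution is meromorphic on $A_h\times\mH$.
\item[\rm(c)] If $\theta\in\mR^2\setminus\mQ^2$ and $\beta<\infty$, there are trigonometric polynomial data and a real $x$ such that $S_1(x,\cdot)$ has no meromorphic continuation to $\mH$. Without the constraint (\ref{con}), the data can be chosen so that one closed analytic curve in $\mH$ is a natural boundary of $S_1(x,\cdot)$ for almost every real $x$.
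\item[\rm(d)] If $\theta\in\mR^2$ and $\beta=\infty$, or if $\theta\notin\mR^2$, there are trigonometric polynomial data with no local solution.
\end{itemize}
In particular, the Painlev\'e property holds if and only if $\theta\in\mQ^2$.
\end{theo}

Under the constraint (\ref{con}) we prove that meromorphy fails, but we do not identify the singular set. Non-analytic data and the noncommutative torus models of \cite{AALOZ} are not considered.

Several of the tools come from earlier work. The iteration behind (a) adapts the method of Hou and You \cite{HY} for Liouvillean frequencies (see also \cite{AFK}): one first removes the nonresonant terms, and then uses that the resonant ones lie on a line. Part (b) follows the Fredholm approach of \cite{Ma}. The solutions used for (c) and (d) are field versions of the solutions with abelian monodromy \cite{Hi}, written with the theta matrix of the Hecke correspondence \cite{LOZ1}. Equidistribution was applied to the convergence of elliptic hypergeometric series in \cite{KS}.

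The paper is organized as follows. Section 2 shows how to recognize a solution from its linear problem. Section 3 proves a rigidity statement for the underlying bundle, and Section 4 derives (a) and (b) from it. Section 5 constructs explicit solutions and proves (d) without the constraint. Section 6 proves (c) and treats the constraint.

\section{Lax Operators and Monodromy}

Write $w=t_1+\tau t_2$ with $t=(t_1,t_2)\in\mR^2$. A matrix function $X(t,x)$ is called \emph{equivariant} if
\begin{equation}\label{eqv}
\begin{aligned}
X(t_1+1,t_2,x)&=QX(t,x+b)Q^{-1},\\
X(t_1,t_2+1,x)&=\Lambda X(t,x-a)\Lambda^{-1}.
\end{aligned}
\end{equation}
Equivalently, the two shifts multiply its coefficient at $z^nT^\alpha$ by $\e(\xi_2)$ and $\e(-\xi_1)$, where $\xi=\xi_\nu$. The substitution $x\to x+bw$ removes the term $k\p_x$ from the linear problem of \cite{AALOZ}, and the Lax pair becomes
\begin{equation}\label{LM}
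L=\sum_j\bph(w-w_j)S_j,\qquad M=\sum_j\Bigl(\frac{{\bf f}(w-w_j)}{2\pi\imath}-q_j\bph(w-w_j)\Bigr)S_j .
\end{equation}
By (\ref{qp}), $L$ and $M+t_2L$ are equivariant. At $w_j$ the operator $L$ has a simple pole with residue $S_j$, while $M+q_jL$ is holomorphic and takes the value $F_j$.

For real $\theta$, a fundamental solution of $(\p_w+L)\Psi=0$ satisfies
$$
\Psi(w+1,x)=Q\Psi(w,x+b)\mathcal Y_1(x),\qquad \Psi(w+\tau,x)=\Lambda\Psi(w,x-a)\mathcal Y_2(x).
$$
Continuation around $w_j$ multiplies it on the right by a matrix $\mathcal C_j(x)$. We say that the monodromy is preserved if $\Psi$ can be chosen so that $\mathcal Y_1,\mathcal Y_2$ and the $\mathcal C_j$ do not depend on $\tau$.

\begin{lem}\label{rec}
Let $\Psi(w,x,\tau)$ be invertible and holomorphic, possibly multivalued, away from the marked points and their translates. Let $\tilde L$ and $\tilde M$ be the traceless parts of $-\p_w\Psi\,\Psi^{-1}$ and $-\p_\tau\Psi\,\Psi^{-1}$. Assume that
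\begin{enumerate}
\item $\tilde L$ and $\tilde M+t_2\tilde L$ are single-valued and equivariant;
\item at each $w_j$, $\tilde L$ has at most a simple pole, with residue $S_j$, and $\tilde M+q_j\tilde L$ is holomorphic.
\end{enumerate}
Then $\tilde L=L$, $\tilde M=M$, and the $S_j$ satisfy (\ref{sys}). The same holds if $\Psi$ is a formal power series in $z$.
\end{lem}
\pf An entire function of $w$ with multipliers $\e(\xi_2)$ and $\e(-\xi_1)$ vanishes unless $\xi_\tau\in\mZ+\tau\mZ$. Apply this to the Fourier coefficients of $\tilde L-L$, and then to those of $\tilde M-M$. The compatibility condition $\p_\tau L-\p_wM+[M,L]=0$ can be written as
$$
(\p_\tau+q_j\p_w)L-\p_w(M+q_jL)+[M+q_jL,L]=0 .
$$
Its residue at $w_j$ is (\ref{sys}). $\blacksquare$

\medskip
Note that $\tilde M+t_2\tilde L$ is the traceless part of $-\p_\tau\Psi\,\Psi^{-1}$ when the derivative is taken at fixed $t$.

\section{Rigidity of the Infinite Rank Bundle}

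In this section $\theta$ is real. For every $\nu=(n,\alpha)\in\mZ\times\mZ^2$, with $\xi=\xi_\nu$, put
$$
e_\nu=z^nT^\alpha\e(\xi_2t_1-\xi_1t_2),\qquad D=\frac1{2\pi\imath}(\tau\p_{t_1}-\p_{t_2}).
$$
The $e_\nu$ form a Fourier basis of the equivariant functions, and $e_\nu$ is traceless when $\alpha\notin N\mZ^2$. The operator $D$ is a multiple of $\p_{\bar w}$, and $De_\nu=\xi_\tau e_\nu$. The product $e_\nu e_{\nu'}$ is a root of unity times $e_{\nu+\nu'}$. Moreover, $e_\nu$ and $e_{\nu'}$ commute when $\nu$ and $\nu'$ are proportional.

Fix a disc $U_0\Subset\mH$ and let $U\subset U_0$ be a disc. On $U_0$ we have $|\xi_\tau|\ge c|\xi|$ with $c>0$. For $h>0$ let $\cB_h$ be the Banach algebra of sums $X=\sum X_\nu(\tau)e_\nu$, with $X_\nu$ holomorphic in $U$ and
$$
\|X\|_h=\sum_\nu\sup_U|X_\nu|\,e^{h|n|}<\infty .
$$
Gauge transformations act by $g\cdot\mu=g\mu g^{-1}+(Dg)g^{-1}$.

\begin{predl}\label{kam}
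Let $h'>0$ and $h>h'+\beta$. There are $\epsilon_0,C>0$, independent of $U$, with the following property. For every traceless $\mu$ with $\|\mu\|_h\le\epsilon_0$ there is $g\in\cB_{h'}$ such that
$$
Dg+g\mu=0,\qquad \det g=1,\qquad \|g\|_{h'}\le C .
$$
If $\mu$ vanishes at $\tau_0\in U$, then $g=1$ at $\tau_0$.
\end{predl}
\pf We first describe one step of an iteration. Let $K$ be large, let $\|\mu\|_h\le K^{-2}$, and put $\eta=1/(4NK)$. The constants in $O(\cdot)$ depend only on $N$ and $c$.

\smallskip\noindent\emph{1. Nonresonant terms.} Let $\Pi$ be the projection onto the modes with $|\xi_\nu|\ge\eta$. For traceless $X=\Pi X$ with $\|X\|_h\le2K^{-2}$, put $Y=D^{-1}X$. Then $\|Y\|_h=O(K^{-1})$ and
$$
e^Y\cdot\mu=\mu+X+R(X),\qquad R(X)=\sum_{k\ge1}({\rm ad}\,Y)^k\Bigl(\frac\mu{k!}+\frac X{(k+1)!}\Bigr).
$$
The map $R$ has size $O(K^{-3})$ and Lipschitz constant $O(K^{-1})$. So $X\mapsto-\Pi(\mu+R(X))$ is a contraction of this ball. At its fixed point, $\mu'=e^Y\cdot\mu$ has only modes with $|\xi_\nu|<\eta$, and $\|\mu'\|_h\le2K^{-2}$.

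\smallskip\noindent\emph{2. Resonant terms.} Put
$$
\delta=\min\bigl(\eta,\min_{|n|\le K}\delta_n\bigr),\qquad K'=\frac1{2N\delta}\ge2K .
$$
Write $\mu'=\mu^-+\mu^+$, where $\mu^-$ contains the modes with $|n|\le K'/2$. If $\delta=\eta$, then $K'/2=K$ and $\mu^-=0$.

Otherwise $\delta=|\xi_{\nu_0}|$ for a traceless mode $\nu_0=(n_0,\alpha_0)$ with $0<|n_0|\le K$. For each mode $\nu$ of $\mu^-$,
$$
\frac{|n_0\alpha-n\alpha_0|}N=|n\xi_{\nu_0}-n_0\xi_\nu|\le\frac{K'\delta}2+K\eta=\frac1{2N}.
$$
Hence $\nu=(n/n_0)\nu_0$, and all the modes of $\mu^-$ commute. They also satisfy $|\xi_\nu|\ge\delta$. This holds by the definition of $\delta$ if $|n|\le K$, and by proportionality if $|n|>K$.

In both cases $Z=-D^{-1}\mu^-$ has norm $\|Z\|_h=O(K'/K^2)$. Since $Z$ commutes with $DZ=-\mu^-$, we have $e^Z\cdot\mu'=e^Z\mu^+e^{-Z}$. For large $K$ this gives
\begin{equation}\label{step}
\begin{aligned}
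\|e^Ze^Y\cdot\mu\|_{h-K^{-1/2}}&\le2K^{-2}\exp\Bigl(O\Bigl(\frac{K'}{K^2}\Bigr)-\frac{K'}{2\sqrt K}\Bigr)\\
&\le e^{-\sqrt{K'}/4}\le K'^{-2}.
\end{aligned}
\end{equation}
The transformation $e^Z$ may be large on $A_h$, but the smallness of $\mu^+$ compensates for it. So far the size of $\beta$ has played no role.

\smallskip\noindent\emph{3. Convergence.} Choose $h''$ with $h'+\beta<h''<h$, a large $K_0$, and $\epsilon_0=K_0^{-2}$. Iterate (\ref{step}) with $K_{j+1}=K_j'$ and $h_{j+1}=h_j-K_j^{-1/2}$. Since $K_j\ge2^jK_0$, all the widths $h_j$ exceed $h''$. We obtain $\mu_j,Y_j,Z_j$ with $\|\mu_j\|_{h''}\le K_j^{-2}$ and $\|Y_j\|_{h''}=O(K_j^{-1})$.

By the definition of $\beta$, we have $\delta_n^{-1}\le C_1e^{(h''-h')|n|}$ for all $n$. Therefore $\|Z_j\|_{h'}\le2C_1c^{-1}K_j^{-2}$. It follows that $g_j=e^{Z_j}e^{Y_j}\cdots e^{Z_0}e^{Y_0}$ converges in $\cB_{h'}$ to an element $g$ of bounded norm, with $\det g=1$. Finally, $Dg_j+g_j\mu=\mu_{j+1}g_j\to0$. If $\mu$ vanishes at $\tau_0$, so do all $Y_j$ and $Z_j$. $\blacksquare$

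\section{Solution of the Cauchy Problem}

\subsection{Local solutions}

Let $\theta$ be real, and let the data $S_j^0$ be holomorphic in $A_h$. Let $L_0$ be their Lax operator at $\tau_0$. Away from the poles in $w$ we have $|\varphi_\xi(w)|\le C/\|\xi\|$, so $L_0$ is holomorphic for $z\in A_{h-\beta}$. Let $\Psi_0$ solve $(\p_w+L_0)\Psi_0=0$ and equal $1$ at a base point.

Fix a disc $U_0\Subset\mH$ containing $\tau_0$. We construct a map $W(t,\tau)$ into the plane punctured at the poles of $L_0$. Put $w_0(t)=t_1+\tau_0t_2$. Near each point $t_*\in(p_j,q_j)+\mZ^2$, with $t'=t-t_*$, set
$$
W=w_0(t_*)+w_0(t')\exp\Bigl(\chi(t')\log\frac{t_1'+\tau t_2'}{t_1'+\tau_0t_2'}\Bigr),
$$
and elsewhere set $W=w_0(t)$. Here $\chi$ is a smooth cut-off function equal to $1$ near the origin, and the logarithm is the branch that vanishes at $\tau_0$. The logarithm is single-valued in $t'$ and bounded for $\tau\in U_0$. So $W$ avoids the poles of $L_0$ if the support of $\chi$ is small.

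The map $W$ is smooth in $t$, holomorphic in $\tau$, and equal to $w_0$ at $\tau_0$. The difference $W-w_0$ is $\mZ^2$-periodic in $t$. Near the $j$-th marked point,
\begin{equation}\label{near}
W=w-w_j(\tau)+w_j(\tau_0).
\end{equation}
The function $\Psi_1=\Psi_0(W,x)$ satisfies
\begin{equation}\label{mu}
D\Psi_1=\mu\Psi_1,\qquad \mu=-(DW)\,L_0(W,x).
\end{equation}
The coefficient $\mu$ is traceless and equivariant. It vanishes near the marked points by (\ref{near}), so it is smooth in $t$. It also vanishes at $\tau_0$.

\begin{predl}\label{loc}
Part {\rm(a)} of Theorem \ref{main} holds. The disc $U$ and a bound for the solution can be chosen uniformly for data that are bounded on $A_h$ by a given constant.
\end{predl}
\pf Choose $h_1$ with $h'+\beta<h_1<h-\beta$. Integration by parts in $t$ and Cauchy's estimates in $z$ show that $\mu\in\cB_{h_1}$. By the Schwarz lemma its norm is at most $\epsilon_0$ on a small disc $U$ centred at $\tau_0$. Let $g$ be given by Proposition \ref{kam}, and put $\Psi=g\Psi_1$.

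Then $D\Psi=0$, and $\Psi$ is holomorphic in $\tau$ at fixed $t$. These are the Cauchy--Riemann equations in $(w,\tau)$, so $\Psi$ is holomorphic. For the same reason $g$ is holomorphic near the marked points, where $\mu=0$. Since $g$ is equivariant, $\Psi$ has the same monodromy as $\Psi_0$. This gives condition 1 of Lemma \ref{rec}.

Condition 2 follows from (\ref{near}), because $\p_\tau+q_j\p_w$ annihilates $w-w_j(\tau)$. So the residues
\begin{equation}\label{sol}
S_j=g(p_j,q_j)\,S_j^0\,g(p_j,q_j)^{-1}
\end{equation}
solve (\ref{sys}) with the given data. Both $S_j$ and $F_j=(M+q_jL)(w_j)$ are holomorphic on $A_{h'}\times U$. The uniformity follows from that in Proposition \ref{kam}.

In the setting of PVI$^{FT}$, the function $\Psi(-w,-x)$ also satisfies the assumptions of Lemma \ref{rec}, with Lax operator $-L(-w,-x)$. By uniqueness, the constraint (\ref{con}) is preserved.

Finally, let $\beta>0$ and $h>0$. Choose modes $(n_k,\alpha_k)$ that realize $\delta_{n_k}$, with $n_k^{-1}\log(1/\delta_{n_k})\to\beta$. Take
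$$
S_1^0=\sum_ke^{-hn_k}(z^{n_k}+z^{-n_k})T^{\alpha_k},\qquad S_j^0=0\ \ (j>1).
$$
These data are even and holomorphic in $A_h$. At $\tau_0$ the function $F_1$ has coefficients of size $e^{-hn_k}\delta_{n_k}^{-2}$. So it is not holomorphic in any $A_{h'}$ with $h'>\max(h-2\beta,0)$. $\blacksquare$

\subsection{Torsion points}

\begin{predl}
Part {\rm(b)} of Theorem \ref{main} holds.
\end{predl}
\pf Let $d$ be the order of $\theta$ modulo $\mZ^2$. Consider the space of matrix functions of $t$, of Sobolev class $H^2$, such that
$$
X(t_1+d,t_2)=Q^dX(t)Q^{-d},\qquad X(t_1,t_2+d)=\Lambda^dX(t)\Lambda^{-d}.
$$
For fixed $x$ it contains the smooth equivariant functions. It has the basis $T^\alpha\e(\eta_2t_1-\eta_1t_2)$ with $\eta\in-\alpha/N+d^{-1}\mZ^2$. Since $d$ is coprime to $N$, the value $\eta=0$ occurs only for the identity matrix. Let $\langle X\rangle$ be the coefficient of this basis element. Let $G$ annihilate it and multiply the other basis elements by $1/\eta_\tau$. Then $G$ is compact, it is holomorphic in $\tau$, and $GDX=X-\langle X\rangle$.

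Take any disc $U_0\Subset\mH$ containing $\tau_0$, and take $\mu$ from (\ref{mu}). For $\tau$ near $\tau_0$, the function $\tilde g=g/\langle g\rangle$ solves
$$
\tilde g+G(\tilde g\mu)=1 .
$$
The operator on the left is the identity plus a compact operator. It is holomorphic in $(z,\tau)\in A_h\times U_0$, and it equals the identity at $\tau_0$. By the analytic Fredholm theorem, $\tilde g$ is meromorphic on $A_h\times U_0$. Formula (\ref{sol}) does not change when $g$ is replaced by $\tilde g$, so the $S_j$ are meromorphic there too. The discs $U_0$ exhaust $\mH$. $\blacksquare$

\section{Elliptic Hypergeometric Solutions}

From now on $\theta\in\mC^2\setminus\mQ^2$. If $S_j^0=0$ for $j>1$, these fields remain zero. So it suffices to prove (c) and (d) for the equation (\ref{top}), with even data in the case of PVI$^{FT}$. We write $S,F$ for $S_1,F_1$.

\subsection{The linear problem}

Fix $v,s\in\mC^N$ with $\sum v_j=\sum s_j=0$, and put $u_j=v_j+\tau s_j$. We work at times $\tau$ where $\bar k$ is not a torsion point and
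\begin{equation}\label{gen}
u_i-u_j\notin\mZ+\tau\mZ\qquad(i\ne j).
\end{equation}
With the theta functions of Appendix A, let $\Psi$ be the formal series with columns
$$
\psi_j=\e(s_jw)\sum_{n\ge0}c_{j,n}z^nV_{n\theta}(w+Nu_j).
$$
For any coefficients $c_{j,n}$, the relations (\ref{Vqp}) give
\begin{equation}\label{mult}
\begin{aligned}
\Psi(w+1,x)&=-Q\Psi(w,x+b)\,{\rm diag}(\e(s_j)),\\
\Psi(w+\tau,x)&=-\e\Bigl(-\frac{w+\tau/2}N\Bigr)\Lambda\Psi(w,x-a)\,{\rm diag}(\e(-v_j)).
\end{aligned}
\end{equation}
Put $y_j=\psi_j|_{w=0}$ and $\ell=(1-z,1,\dots,1)^T$. We impose the condition $\Psi(0)\ell=\sum\ell_jy_j=0$, that is,
\begin{equation}\label{recur}
\sum_jc_{j,n}V_{n\theta}(Nu_j)=c_{1,n-1}V_{(n-1)\theta}(Nu_1),\qquad c_{1,-1}=0 .
\end{equation}

Write $[m]=\vth_{m\theta}(0)$. By (\ref{det}), the system (\ref{recur}) has determinant $C(\tau)[Nn]\prod_{i<j}\vth(u_i-u_j)$. This vanishes only for $n=0$. In that case any $N-1$ of the columns are independent, again by (\ref{det}). So there is a unique solution with $c_{1,0}=1$, and all $c_{j,0}$ are nonzero. For $n\ge1$, Cramer's rule and (\ref{det}) give
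\begin{equation}\label{hyp}
\boxed{\ c_{1,n}=\gamma_n\rho^n,\qquad\gamma_n=\prod_{m=1}^n\frac{[Nm-1]}{[Nm]},\qquad\rho=\prod_{j=2}^N\frac{\vth_{-\theta}(u_1-u_j)}{\vth(u_1-u_j)}\ }
\end{equation}
The coefficients $c_{j,n}$ depend only on $(u,\tau)$.

The determinant of $\Psi$ vanishes at $w=0$. By (\ref{mult}), the coefficient of $z^n$ in $\det\Psi/\vth(w)$ is an entire function with multipliers $\e(nb)$ and $\e(-na)$. It is therefore zero for $n\ge1$. Hence
$$
\det\Psi=\Delta\,\vth(w)/\vth'(0),
$$
where $\Delta=\Delta(u,\tau)$ does not depend on $z$, and $\Delta\neq0$ by (\ref{det}). The kernel of $\Psi(0)$ is spanned by $\ell$, so $\Psi^{-1}=\ell\lambda/w+O(1)$. Since $\ell_N=1$, the row vector $\lambda$ is given by
\begin{equation}\label{lam}
\lambda{\bf v}=\Delta^{-1}\det(y_1,\dots,y_{N-1},{\bf v}),\qquad{\bf v}\in\mC^N .
\end{equation}

\begin{predl}
The formal series
\begin{equation}\label{S}
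S=N^{-1}{\rm Id}-\p_w\Psi(0)\,\ell\lambda
\end{equation}
solves (\ref{top}). Moreover,
\begin{equation}\label{ode}
\p_\tau y_1=\bigl(N^{-1}\p_\tau\log\Delta-F\bigr)y_1 .
\end{equation}
\end{predl}
\pf Condition 1 of Lemma \ref{rec} follows from (\ref{mult}). The operator $\tilde L$ has a simple pole at $w=0$ with residue (\ref{S}). The residue of $\p_\tau\Psi\,\Psi^{-1}$ there is $\p_\tau(\Psi(0)\ell)\lambda=0$. So the lemma applies. Equation (\ref{ode}) is the first column, at $w=0$, of $\p_\tau\Psi=(N^{-1}\p_\tau\log\det\Psi-M)\Psi$. $\blacksquare$

\medskip
Call $(v,s,\tau_0)$ \emph{admissible} if, at $\tau_0$, the point $\bar k$ is not torsion, (\ref{gen}) holds, $u_1-u_2=\bar k$, and the resulting zero of $\rho$ is simple. Every $\tau_0$ at which $\bar k$ is not torsion belongs to such a triple. At $\tau_0$ we have $c_{1,n}=0$ for $n\ge1$, and hence $c_{j,n}=0$ for $n\ge2$. So $S^0=S|_{\tau_0}$ is a polynomial in $z$.

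\begin{lem}\label{tr}
Let $(v,s,\tau_0)$ be admissible. Suppose that the Taylor series of $F$ in $\tau-\tau_0$ converges uniformly for $|z|=1$ and $\tau$ near $\tau_0$. This holds, in particular, if $S^0$ has a local solution. Then
$$
y_1=\sum_{n\ge0}\gamma_n\rho^nz^nV_{n\theta}(Nu_1)
$$
is holomorphic on $\{|z|<1\}\times U$ for some disc $U\ni\tau_0$.
\end{lem}
\pf The Taylor coefficients of the formal solution are obtained from $S^0$ by the same recursion as those of a local solution. They are polynomials in $z$. By the maximum principle, $F$ is holomorphic on $\{|z|<1\}\times U$. The same is then true of the solution of the linear equation (\ref{ode}) with initial value $V(Nu_1)$. $\blacksquare$

\subsection{Convergence}

\begin{lem}\label{gr}
Let $\theta\in\mR^2\setminus\mQ^2$. If $\beta=\infty$, then $\limsup|\gamma_n|^{1/n}=\infty$ for all $\tau$. If $\beta<\infty$, then $\limsup|\gamma_n|^{1/n}=|H(\tau)|$, locally uniformly in $\tau$, where $H$ is holomorphic and nowhere zero in $\mH$.
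\end{lem}
\pf We use (\ref{size}). The function $\log|\vth_\xi(0|\tau)/\vth_\xi(0|\tau_0)|$ of $\xi\in\mR^2/\mZ^2$ is bounded, locally uniformly in $\tau$, and is continuous for $\xi\ne0$. The sequences $Nm\theta$ and $(Nm-1)\theta$ are equidistributed for measures without atoms. So the harmonic functions $n^{-1}\log|\gamma_n(\tau)/\gamma_n(\tau_0)|$ converge locally uniformly to a harmonic function. It remains to decide, at one value of $\tau$, whether the upper limit is zero, finite or infinite.

\emph{It is never zero.} Suppose for instance that $a$ is irrational, and let $d$ be the denominator of a convergent of its continued fraction. The points $ja$, $0\le j<d$, are at least $1/(2d)$ apart modulo $1$. Hence
$$
\prod_{0<j<d}\|j\theta\|\ge\frac{(d-1)!}{(4d)^{d-1}}\ge(4e)^{-d}.
$$
All the factors $\|j\theta\|$ are less than $1$. So $|\gamma_n|\ge C^{-n}$ for $n=\lfloor d/N\rfloor$.

\emph{It is finite if $\beta<\infty$.} By Proposition \ref{loc}, an admissible datum $S^0$ has a local solution. Apply Lemma \ref{tr} at a time where $\rho\ne0$, and use (\ref{size}).

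\emph{It is infinite if $\beta=\infty$.} Take $n$ with $\delta_n<1/(2N^2n)$, and let $\alpha$ realize $\delta_n$. Let $d$ be the order of $\theta'=\alpha/(Nn)$ modulo $\mZ^2$. It divides $Nn$ but not $n$. So it has a common factor with $N$, and it divides none of the numbers $Nm-1$. For $0<j\le Nn$ with $d\nmid j$ we have $\|j\theta'\|\ge1/(Nn)$, and hence $\|j\theta\|\ge\|j\theta'\|/2$.

Next, $\prod_{0<j<d}2\pi\|j\theta'\|\ge1$. To see this, let $d_1$ be the order of $\theta_1'$. Bound the $j$-th factor from below by $|1-\e(j\theta_1')|$ if $d_1\nmid j$, and by $|1-\e(j\theta_2')|$ otherwise. The two partial products are $d_1^{d/d_1}$ and $d/d_1$.

It follows that $\prod_{m\le n}\|(Nm-1)\theta\|\ge(4\pi)^{-Nn}$. On the other hand, $\|Nn\theta\|\le N\delta_n$. Thus $|\gamma_n|\ge C^{-n}/\delta_n$, and the claim follows. $\blacksquare$

\begin{predl}\label{no}
Let $\theta$ be real with $\beta=\infty$, or let $\theta$ be non-real. Then the conclusion of Lemma \ref{tr} fails for every admissible triple. In particular, $S^0$ has no local solution.
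\end{predl}
\pf For real $\theta$, Lemma \ref{gr} and (\ref{size}) show that $y_1$ diverges whenever $z\rho\ne0$.

For non-real $\theta$, write $\bar k=A+\tau B$ with real $A(\tau)$ and $B(\tau)$. Then $dA+\tau\,dB=(b-B)\,d\tau$. Here $b\ne B$, since otherwise $\theta=(A,B)$ would be real. So the map $\tau\mapsto(A,B)$ is open. Every disc $U$ therefore contains a point where $\rho\ne0$ and $\bar k$ has a finite order $d$ divisible by $N$. At that point $[d]=0$, while $[Nm-1]\ne0$ for all $m$. Since $V$ has no zeros, the coefficient of $z^{d/N}$ in $y_1$ has a pole there. $\blacksquare$

\section{Movable Natural Boundaries}

\subsection{One marked point}

Let $\theta\in\mR^2\setminus\mQ^2$ and $\beta<\infty$. We first find where the formal solution converges. Cramer's rule in (\ref{recur}) gives
$$
|c_{j,n}|\le C|\rho|^{n-1}\frac{|\gamma_{n-1}|}{|[Nn]|}=C|\rho|^{n-1}\frac{|\gamma_n|}{|[Nn-1]|}.
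$$
Since $\|Nn\theta\|+\|(Nn-1)\theta\|\ge\|\theta\|>0$, we get $|c_{j,n}|\le C'|\rho|^{n-1}(|\gamma_{n-1}|+|\gamma_n|)$, locally uniformly in $(u,\tau)$. Hence $\Psi$, $S$ and $F$ are holomorphic in the domain
$$
|\zeta|<1,\qquad\zeta=z\,\rho(u,\tau)H(\tau),
$$
of the space of variables $(z,u,s,\tau)$ satisfying (\ref{gen}). We shall use the following form of a classical lemma of Hartogs.

\begin{lem}\label{har}
Let $P\subset\mC^m$ be a domain, $|\zeta_0|=1$, and let $f$ be holomorphic on $\{|\zeta|<1,\ |\zeta-\zeta_0|<\varepsilon\}\times P$. Suppose that $f(\cdot,p)$ extends holomorphically across $\zeta_0$ for all $p$ in a set that is not of measure zero. Then $f$ extends holomorphically to a neighbourhood of $\{\zeta_0\}\times P$.
\end{lem}
\pf For small $\sigma>0$, expand $f=\sum a_k(p)(\zeta-(1-\sigma)\zeta_0)^k$. Put $l=\limsup k^{-1}\log|a_k|$, so that $l\le-\log\sigma$. The upper regularization $l^*$ is plurisubharmonic (or $-\infty$) and equals $l$ almost everywhere \cite{Ho}. By assumption $l^*<-\log\sigma$ at some point. By the maximum principle this holds at every point. Hartogs' lemma on upper limits of subharmonic functions \cite{Ho} then gives convergence on a disc of radius greater than $\sigma$, locally uniformly in $p$. $\blacksquare$

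\begin{predl}\label{nb}
For almost every $\tau_0\in\mH$ there are polynomial data at $\tau_0$ and an analytic Jordan curve $\Gamma$ around $\tau_0$, of arbitrarily small diameter, with the following properties. For real $x$, the solution $S(x,\cdot)$ of (\ref{top}) is holomorphic inside $\Gamma$. For almost every real $x$, it has no meromorphic continuation across any point of $\Gamma$.
\end{predl}
\pf \emph{1. The function $y_1$ does not extend across $|\zeta|=1$.} Fix $\tau$. Then $y_1=\Xi(Nu_1,\zeta)$, where
$$
\Xi(w,\zeta)=\sum_n\gamma_nH^{-n}\zeta^nV_{n\theta}(w).
$$
By Lemma \ref{gr} and (\ref{size}), this series has radius of convergence $1$ for each $w$. Consider the set of $\zeta_0$ on the unit circle such that $\Xi$ extends to a neighbourhood of $(w,\zeta_0)$. It is open, and by Lemma \ref{har} it does not depend on $w$. By (\ref{Vqp}) it is invariant under multiplication by $\e(a)$ and by $\e(b)$. One of these rotations is irrational, so the set is either empty or the whole circle. The radius of convergence excludes the second case.

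At points with $|\zeta|=1$ the map $(z,u)\mapsto(Nu_1,\zeta)$ is a submersion. So $y_1$ does not extend holomorphically across any of these points.

\smallskip\noindent\emph{2. Neither does $S$.} Suppose that $S$ extends holomorphically in $(z,u,s,\tau)$ across a point with $|\zeta|=1$. We may move the point so that $z\ne1$. At fixed $(z,u,\tau)$, the vectors $y_j$ and $\lambda$ do not depend on $s$, and (\ref{S}) gives
$$
S=-\sum_js_j\ell_jy_j\lambda+(\text{terms independent of }s).
$$
Differentiating along $\sum s_j=0$, we see that each $(\ell_iy_i-\ell_jy_j)\lambda$ extends. Since $\sum\ell_jy_j=0$ and $\ell_j\ne0$, each $y_j\lambda$ extends.

Choose a constant vector ${\bf v}$ with $\lambda{\bf v}\not\equiv0$. By (\ref{lam}), the function
$$
(\lambda{\bf v})^N=\Delta^{-1}\det\bigl((\lambda{\bf v})y_1,\dots,(\lambda{\bf v})y_{N-1},{\bf v}\bigr)
$$
also extends. Its zero set cannot contain an open piece of the real hypersurface $|\zeta|=1$. So near some point of that hypersurface $\lambda{\bf v}$ extends and is nonzero. There $y_1=(y_1\lambda{\bf v})/(\lambda{\bf v})$ extends, which contradicts Step 1.

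\smallskip\noindent\emph{3. Restriction to the time variable.} Return to the coordinates $(z,v,s,\tau)$. Near a point with $|\zeta|=1$ and $\p_\tau\zeta\ne0$, we can use $(\zeta;z,v,s)$ as coordinates. Cover the set of such points by countably many product charts.

A meromorphic continuation in $\tau$ across such a point gives a holomorphic continuation across an arc. That arc contains a point $\zeta_0$ from a fixed countable dense subset of the circle. For each chart and each $\zeta_0$, Lemma \ref{har} and Step 2 show that this happens only for a null set of $(z,v,s)$. So for almost every $(z,v,s)$, the function of $\tau$ has no meromorphic continuation across any point with $|\zeta|=1$ and $\p_\tau\zeta\neq0$.

\smallskip\noindent\emph{4. Choice of the data.} The pairs $(v,s)$ that occur in admissible triples form an open set, and $(v,s)\mapsto\tau_0$ is a submersion of this set onto $\mH$. Apply Fubini's theorem. For almost every such pair and almost every $\epsilon>0$, the conclusion of Step 3 holds at $z=\epsilon\,\e(x)$ for almost every real $x$.

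The function $S(\epsilon z,\tau)$ solves (\ref{top}) with the polynomial data $S^0(\epsilon z)$. Since $\tau_0$ is a simple zero of $\rho$, for large $\epsilon$ the equation
$$
\boxed{\ \epsilon\,|\rho H|=1\ }
$$
defines a small analytic Jordan curve $\Gamma$ around $\tau_0$, on which $\p_\tau(\rho H)\ne0$. $\blacksquare$

\subsection{The Painlev\'e VI field theory}

It remains to obtain even data when $N=2$. Write a polynomial datum as $S^0=S^0(0)+P(z)$ with $P(0)=0$, and consider the family
$$
S^0_\omega=S^0(0)+P(z)+P(\omega/z),\qquad|\omega|\le1 .
$$
For $\omega=0$ it is the original datum. For $|\omega|=1$ it becomes even after a real translation of $x$, so it is a datum for PVI$^{FT}$. The $k$-th Taylor coefficients of $S$ and $F$ at $\tau_0$ are polynomials in $\omega$ of degree at most $(k+1)\deg P$.

\begin{predl}
Parts {\rm(c)} and {\rm(d)} of Theorem \ref{main} hold for {\rm PVI}$^{FT}$.
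\end{predl}
\pf (c) Take $S^0$ from Proposition \ref{nb}, with $\Gamma$ inside the disc $|\tau-\tau_0|<\frac12{\rm Im}\,\tau_0$. Translate $x$ so that $\Gamma$ is a natural boundary at $x=0$. Let $\sum a_k(\omega)(\tau-\tau_0)^k$ be a matrix entry, at $x=0$, of the solution with data $S_\omega^0$. Let $R(\omega)$ be its radius of meromorphy. We choose the entry so that $R(0)<{\rm Im}\,\tau_0$. By Proposition \ref{loc}, $|a_k(\omega)|\le C^{k+1}$ for $|\omega|\le1$.

We use Hadamard's theorem \cite{Ha}. Let $R_j$ be the radius of the largest disc about $\tau_0$ in which the function is meromorphic with at most $j$ poles, counted with multiplicity. Then
$$
l_m:=\limsup_{k\to\infty}\frac1k\log\bigl|\det(a_{k+i+j})_{i,j=0}^{m-1}\bigr|=-\sum_{j<m}\log R_j .
$$
In particular, $l_m/m$ decreases to $-\log R$. The determinants are polynomials in $\omega$. Jensen's inequality and Fatou's lemma give $l_m(0)\le\int_0^1l_m(\e(\sigma))\,d\sigma$. By monotone convergence,
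$$
-\log R(0)\le-\int_0^1\log R(\e(\sigma))\,d\sigma .
$$
So $R(\omega)\le R(0)<{\rm Im}\,\tau_0$ for some $\omega$ with $|\omega|=1$. The corresponding solution is not meromorphic in $\mH$.

(d) Take $S^0$ from Proposition \ref{no}. Suppose that $S_\omega^0$ has a local solution whenever $|\omega|=1$. By Baire's theorem there are an arc of such $\omega$ and a constant $C$ for which the $k$-th Taylor coefficient of $F$ is bounded by $C^{k+1}$ on $|z|=1$, for all $k$.

The Bernstein--Walsh inequality bounds a polynomial of degree $m$ at $\omega=0$ by $C_1^m$ times its maximum on the arc. So a bound of the same form holds at $\omega=0$. Then Lemma \ref{tr} applies to $S^0$, which contradicts Proposition \ref{no}. $\blacksquare$

\medskip
This completes the proof of Theorem \ref{main}.

\section{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{Appendix A: Elliptic functions}

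\noindent\emph{Clock and shift matrices.} In a basis ${\bf v}_m$ of $\mC^N$, with $m\in\mZ/N\mZ$, put $Q{\bf v}_m=\e(m/N){\bf v}_m$ and $\Lambda{\bf v}_{m+1}={\bf v}_m$. Then $\Lambda Q=\e(1/N)Q\Lambda$.

\medskip\noindent\emph{Theta, Eisenstein and Kronecker functions.}
$$
\vth(w)=\sum_{m\in\mZ}\e\Bigl(\tfrac\tau2(m+\tfrac12)^2+(m+\tfrac12)(w+\tfrac12)\Bigr),\qquad E_2=-(\log\vth)'',
$$
$$
\varphi_\xi(w)=\e(\xi_2w)\frac{\vth'(0)\,\vth(w+\xi_\tau)}{\vth(w)\,\vth(\xi_\tau)},\qquad f_\xi=\p_{\xi_1}\varphi_\xi .
$$
The last two functions depend only on $\xi$ modulo $\mZ^2$. The residue of $\varphi_\xi$ at $w=0$ is $1$, and $f_\xi(0)=-E_2(\xi_\tau)$. The shift $w\to w+1$ multiplies both by $\e(\xi_2)$, and
\begin{equation}\label{qp}
\begin{aligned}
\varphi_\xi(w+\tau)&=\e(-\xi_1)\varphi_\xi(w),\\
f_\xi(w+\tau)&=\e(-\xi_1)\bigl(f_\xi(w)-2\pi\imath\varphi_\xi(w)\bigr).
\end{aligned}
\end{equation}

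\noindent\emph{Theta vectors.} Put
$$
V(w)=\sum_{m\in\mZ}\e\Bigl(\tfrac{N\tau}2(\tfrac mN+\tfrac12)^2+(\tfrac mN+\tfrac12)(w+\tfrac N2)\Bigr){\bf v}_m .
$$
With the quadratic form $\mathcal Q(\xi,u)=\frac\tau2\xi_2^2+\xi_2(u+\xi_1)$, define
$$
\vth_\xi(u)=\e(\mathcal Q(\xi,u))\,\vth(u+\xi_\tau),\qquad V_\xi(Nu)=\e(N\mathcal Q(\xi,u))\,V(Nu+N\xi_\tau).
$$
The series gives
\begin{equation}\label{Vqp}
\begin{aligned}
V_\xi(w+1)&=-\e(\xi_2)QV_\xi(w),\\
V_\xi(w+\tau)&=-\e\Bigl(-\xi_1-\frac{w+\tau/2}N\Bigr)\Lambda V_\xi(w).
\end{aligned}
\end{equation}

\noindent\emph{Determinant formula.} For arbitrary $\xi^j\in\mC^2$ and $u_j\in\mC$,
\begin{equation}\label{det}
\det\bigl(V_{\xi^j}(Nu_j)\bigr)_{j=1}^N=C(\tau)\,\vth_{\sum\xi^j}\Bigl(\sum u_j\Bigr)\prod_{i<j}\vth_{\xi^i-\xi^j}(u_i-u_j),
\end{equation}
where $C(\tau)\ne0$. For $\xi^j=0$ this is the classical elliptic Vandermonde identity. Indeed, the ratio of the two sides is elliptic in each $u_j$ with at most one simple pole, so it is constant. It is nonzero because the components of $V$ are linearly independent. The general case follows from the identity $N\sum\mathcal Q(X_j)=\mathcal Q(\sum X_j)+\sum_{i<j}\mathcal Q(X_i-X_j)$, valid for any quadratic form. Formula (\ref{det}) also shows that $V$ has no zeros.

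\medskip\noindent\emph{Estimates.} For real $\xi$, the Hermitian norm $|V_\xi(w)|$ and the modulus $|\vth_\xi(0)|$ are $\mZ^2$-periodic in $\xi$. The zeros of $\vth$ are simple and lie at the lattice points. Therefore, locally uniformly in $w$ and $\tau$,
\begin{equation}\label{size}
|V_\xi(w)|\asymp1,\qquad|\vth_\xi(0)|\asymp\|\xi\|\qquad(\xi\in\mR^2).
\end{equation}

\end{document}
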